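# Disordered Bosons: Sound and Localized Excitations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the Bogoliubov theory of the disordered Bose Hubbard model on the infinite lattice in $d\ge2$ dimensions, keeping the full nonlinear dependence of the condensate on the potential. At every disorder strength the superfluid density is positive and the integrated density of states obeys Debye's law. The linear specific heat inferred from small two-dimensional samples therefore does not survive the thermodynamic limit. At strong disorder the sound speed $c$ is exponentially small, with an exponent fixed by continuum percolation. We prove that all excitations above the frequency $c^{1-\epsilon}$ are Anderson localized, while a disturbance of frequency $c^{1+\epsilon}$ crosses exponentially large samples. The main tool is a Wegner estimate obtained by rescaling the condensate.

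## I. Introduction

Repulsion spreads a Bose condensate over a random medium even when the single-particle states are localized. The condensate then reshapes the potential felt by its own excitations. These excitations carry the heat of a disordered superfluid, such as helium in Vycor, so one wants to know how many there are and whether they propagate.

Singh and Rokhsar [1] addressed both questions numerically, using the Bogoliubov scheme of Lee and Gunn [2] on square lattices of up to 306 sites. They found that strong disorder destroys the superfluid density and adds a linear term to the integrated density of states, $N(\omega)=A\omega+B\omega^2$. Their samples were too small to decide whether the excitations are localized.

Later work has been largely perturbative [3], one-dimensional [4], or numerical. Simulations in two dimensions suggest a mobility edge for hard-core bosons [5] and a threshold beyond which a continuum gas violates Debye's law [6]. Rigorous work covers the condensate itself [7] and slow spreading of fluctuations about a spatially localized condensate [8]. Localization theorems exist for block operators with independent entries [9] and for weakly interacting Hartree-Fock fermions [10]. Pure point spectrum was recently announced for the planar Anderson model at all disorder strengths [11]. None of these applies to the excitations of an extended condensate, whose effective potential is a nonlinear, nonlocal function of the disorder.

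We prove three results for the model and approximation of Ref. [1], in every $d\ge2$. Energies are in units of the hopping, $\Delta$ is the disorder strength, and $Un$ is the interaction energy.

1. The superfluid density $\rho_s$ is always positive. As $\Delta\to\infty$ at fixed $Un$,
$$\ln(\rho/\rho_s)\sim2\ln(1/c)\sim r_c\,(\Delta/Un)^{1/(2d)}\ln\Delta ,$$
where $r_c$ is a continuum percolation threshold.
2. At all parameters $N(\omega)\sim v_d(\omega/2\pi c)^d$ as $\omega\to0$, where $v_d$ is the volume of the unit ball. Thus $A=0$.
3. At strong disorder all modes with $\omega\ge c^{1-\epsilon}$ are exponentially localized, at a rate independent of $\Delta$. At $\omega=c^{1+\epsilon}$ there is no such decay across exponentially large cubes.

The third is the main result. To our knowledge it is the first proof of localization for the excitations of a self-consistent condensate at positive density in more than one dimension.

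The percolation picture is old. It is the critical path idea of hopping conduction [12], and it has been applied heuristically to condensate droplets [13] and to spring networks [14]. The relation between sound speed, stiffness and compressibility is the usual hydrodynamic one [15]. We also use standard methods of homogenization [16] and multiscale analysis [17,18]. The new step is the use of an exact rescaling of the condensate to control resonances.

Section II defines the model, and Section III constructs the condensate. Section IV bounds the probability of a resonance. Sections V, VI and VII prove the three results in turn, and Section VIII discusses their scope.

## II. The lattice model

On $\mathbb Z^d$, $d\ge2$, consider
$$\mathcal H=-\sum_{|i-j|=1}b_i^\dagger b_j+\sum_iV_ib_i^\dagger b_i+\frac U2\sum_ib_i^\dagger b_i^\dagger b_ib_i ,$$
with independent $V_i$ uniform on $[-\Delta,\Delta]$. Put $g=Un>0$ and $W=2\Delta>0$. We scale the condensate so that $\phi_i^2/U$ is the Hartree density. Then
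$$h\phi+\phi^3=0,\qquad h=-\nabla^2+w,\qquad \mathbb E\phi_0^2=g. \tag{1}$$
Here $w_i=V_i+\Delta-m$, and $m>0$ is the chemical potential measured from the bottom of the single-particle spectrum. Set $K=W+m+4d\ge\|h\|$, and define
$$H_0=h+\phi^2,\qquad H_+=h+3\phi^2,\qquad t_{ij}=\phi_i\phi_j .$$
Since $H_0\phi=0$,
$$\langle\phi\theta,H_0\phi\theta\rangle=\mathcal E(\theta):=\sum_{\langle ij\rangle}t_{ij}(\theta_i-\theta_j)^2 . \tag{2}$$
Hence $H_0\ge0$ and $H_+\ge2\phi^2$.

*Strong disorder* means $\Delta\to\infty$ at fixed $g$. The relevant lengths are then
$$\ell=(\Delta/g)^{1/(2d)},\qquad L_0=\lceil\ell^{\,1+1/(2d)}\rceil .$$
We write $|x|$ for the $\ell^1$ norm and $\Lambda_L(x)=\{y:|y-x|_\infty\le L\}$. A subscript $D$ on an operator denotes its restriction to $D$. In strong-disorder statements the constants $C$ do not depend on $\Delta$, and $\Delta$ is taken large enough.

Join two points of a unit-intensity Poisson process in $\mathbb R^d$ when their $\ell^1$ distance is at most $r$. This graph percolates above a threshold $r_c\in(0,\infty)$. In the plane, numerical work gives $r_c\approx1.48$ [19]. We use two known theorems [20].

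**(P1)** For $r<r_c$, the size of the cluster of a point added at the origin has an exponential tail.

**(P2)** For $r>r_c$, except with probability $Ce^{-s/C}$, the graph in a cube of side $s$ has a component of diameter at least $s/2$ and no other component of diameter at least $s/8$.

An independent set of lattice sites can be realized as the unit cells hit by a Poisson process. This changes distances by at most $d$. So (P1) and (P2) apply to such sets of density $(1+o(1))\ell^{-d}$, with connection range $r\ell$.

We also use the Peierls estimate. Suppose that defects of blocks have a fixed range of dependence and small enough probability. Then, except with probability $2^{-n}$, every self-avoiding chain of $n$ adjacent blocks starting at a given block has at most $n/2$ defective ones.

## III. The Hartree condensate

For finite connected $D$, let $\phi^D\ge0$ minimize $\langle\phi,h\phi\rangle+\frac12\sum\phi_i^4$ among functions vanishing outside $D$. It is zero if $h_D\ge0$. Otherwise it is a positive solution of $h\phi+\phi^3=0$ in $D$.

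There is a comparison principle. Let $u,v\ge0$ satisfy $hu+u^3\le0\le hv+v^3$ in $D$, with $v>0$ in $D$ and $u\le v$ outside. Then $u\le v$, because a maximum $\lambda>1$ of $u/v$ would give $hu\ge-\lambda v^3>-u^3$ at that site. Thus $\phi^D$ is unique and increases with $D$ and $m$.

The maximum principle and the identity $\sum_{|j-i|=1}\phi_j=(2d+w_i+\phi_i^2)\phi_i$ show that bounded positive solutions satisfy
$$-w_i-2d\le\phi_i^2\le m,\qquad \phi_j\le K\phi_i\quad(|i-j|=1). \tag{3}$$
Let $\phi=\lim_{D\uparrow\mathbb Z^d}\phi^D$. This is a stationary random field.

**Lemma 1.** Almost surely $\phi$ is the only bounded positive solution on $\mathbb Z^d$, and $\mathbb E\phi_0^{-k}<\infty$ for all $k$. There is a stationary field $\tau$ with $\mathbb E\tau_0^2<\infty$ and $H_+(\phi\tau)=\phi$. The compressibility exists and satisfies
$$\kappa:=dg/dm=2\,\mathbb E[\phi_0^2\tau_0],\qquad g/(2K)\le\kappa\le1 . \tag{4}$$

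*Proof.* Fix a cube of odd side whose lowest Dirichlet eigenvalue is at most $m/4$. Call $x$ a *well* if $w\le-m/2$ on the translate of this cube centered at $x$. The Dirichlet ground state of height $\sqrt m/2$ is then a subsolution, so $\phi^D_x\ge\sqrt m/2$ whenever $D$ contains that translate. The distance from the origin to the nearest well exceeds $r$ with probability at most $Ce^{-r^d/C}$. Since $d\ge2$, (3) gives all negative moments.

For a bounded positive solution $\psi$, the equation $(h+\psi^2+k)(\psi z)=\psi s$ reads
$$\sum_{|j-i|=1}\frac{\psi_j}{\psi_i}(z_i-z_j)+k_iz_i=s_i .$$
It describes a random walk with jump rates in $[1/K,K]$, killed at rate $k$. Suppose $0\le k\le2m$ everywhere and $k\ge m/4$ at wells. Each possible step, and death at a well, then has probability at least some $q>0$.

Let $R_n$ be the largest distance to a well from a site with $|y|\le n$. The walk from the origin survives $n$ steps with probability at most
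$$s_n=(1-q^{R_n+1})^{\lfloor n/(R_n+1)\rfloor}.$$
The probability that $R_n>(\ln n)^{3/4}$ decays faster than any power of $n$, and hence so does $\mathbb Es_n$. The mean lifetime is therefore at most $\tau^*=K\sum_ns_n$, and $\mathbb E(\tau^*)^2<\infty$. These bounds are locally uniform in $m$.

Subtracting the equations for $\psi$ and $\phi^D$ gives
$$1-\phi^D_x/\psi_x=\Pr\nolimits_x\big(\text{the walk with }k=\phi^D(\psi+\phi^D)\text{ leaves }D\text{ alive}\big). \tag{5}$$
This tends to zero as $D\uparrow\mathbb Z^d$, which proves uniqueness.

For $m_1<m_2$, the quotient $u=(\phi_2-\phi_1)/(m_2-m_1)$ solves
$$[h_2+\phi_2^2+\phi_1(\phi_1+\phi_2)]u=\phi_1 .$$
Hence $0\le u\le\phi_2\tau^*$. As $m_1,m_2\to m$, it follows that $\phi_1,\phi_2\to\phi$ in mean square, and that every weak limit $u=\phi\tau$ solves $H_+u=\phi$.

The operator $H_+$ is self-adjoint on square-integrable stationary fields, so $\mathbb E[\phi u]$ is the same for all such limits. Therefore $dg/dm=2\mathbb E[\phi u]$. Finally, $\kappa/2=\mathbb E[uH_+u]\ge2\mathbb E[\phi^2u^2]\ge\kappa^2/2$, and $g=\mathbb E(H_+u)^2\le4K\cdot\kappa/2$. ∎

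By (3) and (4), each $g>0$ determines a unique $m$.

Now consider strong disorder. The first bound in (3) forces $m\le W$. The inequality $(w_i+\phi_i^2)\phi_i\le2d\sqrt m$ gives
$$\phi_i^2\le|w_i|+Cm^{1/3}\quad(w_i<0),\qquad \phi_i^2\le C\min(m^{1/3},m/w_i^2)\quad(w_i>0).$$
Averaging these bounds and the lower bound in (3) yields $2Wg=m^2+O(1+m^{4/3})$. Thus
$$m\sim\sqrt{2gW},\qquad m/W\sim\ell^{-d},\qquad K\sim W. \tag{6}$$
So $\ell$ is the spacing of the sites that lie below the chemical potential.

**Lemma 2.** There is $\alpha>0$ such that, at strong disorder and for all $L\ge L_0$,
$$3\max_{\Lambda_L}\big|\phi^2-(\phi^{\Lambda_{2L}})^2\big|\le e^{-\alpha L} \tag{7}$$
except with probability $\exp(-L^{1/(4d)})$.

*Proof.* Tile the lattice with blocks $B$ of side $b=\lceil\ell\ln^3W\rceil$. Let $B^*$ be the union of the $3^d$ blocks around $B$. Call $B$ regular if $|w|\ge8d$ on $B^*$ and every site of $B$ is within $\ell\ln W$ of a site of $B$ with $w\le-8d$. By (6), the probability of irregularity is at most $Cb^d/W+b^de^{-(\ln W)^d/C}$, which tends to zero.

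Use (5) with $\psi=\phi$ and $D=\Lambda_{2L}$. For a regular block with $B^*\subset D$, let $z$ be the probability of leaving $B^*$ alive. In $B^*$ the function $y=\phi z$ satisfies
$$(2d+w_i+\phi_i^2+k_i)\,y_i=\sum_{|j-i|=1}y_j .$$
By (3) the coefficient is at least $6d$, so $y\le3^{-b}\sqrt m$ on $B$. Also $\phi\ge K^{-\ell\ln W}$ on $B$. Hence $z\le e^{-b}$ there.

A walk from $\Lambda_L$ to the exterior of $D$ visits a chain of $n=\lfloor L/b\rfloor-4$ blocks with $B^*\subset D$. Except with probability $CL^d2^{-n}$, at least half the blocks of every such chain are regular. The walk must then complete at least $n/(2\cdot3^d)$ successive passages from a regular block $B$ to the exterior of $B^*$. By the Markov property, (5) is at most $e^{-bn/(2\cdot3^d)}$. Since $L/b\ge L^{1/(3d)}$, the lemma follows. ∎

## IV. The Bogoliubov frequencies

Let $\Psi=(f_0,f_+)$ consist of the difference and the sum of the particle and hole amplitudes. The Bogoliubov equations are
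$$M(\omega)\Psi=0,\qquad M(\omega)=\begin{pmatrix}H_0&-\omega\\-\omega&H_+\end{pmatrix}. \tag{8}$$
The frequencies form the spectrum of $\Omega=(H_+^{1/2}H_0H_+^{1/2})^{1/2}$, which lies in $[0,4K]$. In a finite periodic system, projecting out the condensate as in Ref. [1] removes only the zero mode.

We define $N(\omega)$ as the limiting number per site of frequencies up to $\omega$, with $H_0$ and $H_+$ restricted to growing cubes. The limit exists at its continuity points, because the traces per site of $(H_0H_+)^k$ converge by the ergodic theorem.

Periodic boxes at fixed particle number give the same limit. Indeed, the bound on (5) also applies to a condensate on a torus, so that condensate converges locally to $\phi$. Its chemical potential converges because $g(m)$ is strictly increasing.

On a finite set write $M=S^2-\omega J$, where $S=\mathrm{diag}(H_0^{1/2},H_+^{1/2})$ and $J$ exchanges the two components. The symmetric matrix $Y=SJS$ has eigenvalues $\pm\omega_\nu$. Direct multiplication verifies
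$$M^{-1}=-\omega^{-1}J+\omega^{-1}JS(Y-\omega)^{-1}SJ .$$
Hence, for $0<\omega\le4K$ and $0<\eta<1$,
$$\min_\nu|\omega_\nu-\omega|\ge\eta\omega\quad\Longrightarrow\quad\|M^{-1}\|\le8K/(\eta\omega^2). \tag{9}$$

We need the hypothesis of (9) to hold with high probability. The usual argument [21] shifts one $V_i$ and uses monotonicity of the eigenvalues, which is unavailable once the condensate readjusts. We instead vary the potential so that the condensate is multiplied by a constant.

**Lemma 3 (Wegner estimate).** Let $W\ge1$ and $m\le W$. Build $H_0,H_+$ from $\phi^\Lambda$ for a cube $\Lambda$, and restrict them to any fixed $D\subset\Lambda$. For all $\omega>0$ and $0<\eta<1$,
$$\mathbb P\big(\min_\nu|\omega_\nu-\omega|\le\eta\omega\big)\le C_d\,|\Lambda|^2\eta^{1/5}. \tag{10}$$

*Proof.* Write $\phi$ for $\phi^\Lambda$. We may assume that $\eta$ is small and $\omega\le8K$. Put $\delta=K\eta^{1/5}\ge\eta\omega$.

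Wegner's bound for independent potentials [21] says that $h_D$ has on average at most $|D||I|/W$ eigenvalues in an interval $I$. So its spectrum comes within $2\delta$ of $\pm\omega$ with probability at most $C|\Lambda|\eta^{1/5}$.

Let $A$ be the set of potentials in $Q=[-m,W-m]^\Lambda$ for which this does not happen, but some $|\omega_\nu-\omega|\le\eta\omega$. On $A$ we have $\phi>0$, since otherwise the frequencies would be eigenvalues of $h_D$.

*The rescaling.* The map $\ln\phi\mapsto w=\nabla^2\phi/\phi-\phi^2$ is a bijection from $\mathbb R^\Lambda$ onto the potentials with nonzero condensate. Its derivative is the invertible matrix $-\phi^{-1}H_+\phi$. The rescaling $\phi^2\to e^s\phi^2$ therefore defines a smooth flow
$$T_sw=w-(e^s-1)\phi^2 .$$
This flow leaves $H_0$ unchanged and replaces $H_+$ by $H_0+2e^s\phi^2$. Every frequency is thus nondecreasing along it. For $s\ge0$ the flow also expands volume, since its Jacobian is
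$$\det(H_0+2e^s\phi^2)\big/\det(H_0+2\phi^2)\ge1 .$$

*The speed of a frequency.* Work on $D$. The $\omega_\nu^2$ are the eigenvalues of $H_0^{1/2}H_+H_0^{1/2}$. Let $f$ be $H_0^{1/2}$ applied to an eigenvector, so that $H_0H_+f=\omega_\nu^2f$. First-order perturbation theory gives, for almost every $s$,
$$\frac{d\ln\omega_\nu^2}{ds}=\frac{2\|\phi f\|^2}{\langle f,H_+f\rangle}.$$
We also have
$$(\omega_\nu^2-h^2)f=(3h\phi^2+\phi^2h+3\phi^4)f .$$
At a point of $A$, (3) gives $\|\phi h\phi^{-1}\|\le CK$. The right side therefore has norm at most $CK^{3/2}\|\phi f\|$. For a frequency in the window, the left side has norm at least $\delta^2\|f\|$. Hence
$$d\ln\omega_\nu^2/ds\ge\delta^4/(CK^4)=\eta^{4/5}/C .$$
Each frequency crosses the window at most once, and the window has logarithmic width $O(\eta)$. An orbit therefore spends a total time of at most $C|\Lambda|\eta^{1/5}$ in $A$.

*The volume of $A$.* For $0\le s\le1/|\Lambda|$, the set $T_sA$ lies in
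$$Q'=[-m-2m/|\Lambda|,\;W-m]^\Lambda ,$$
whose volume is at most $e^2|Q|$. By volume expansion and Fubini's theorem,
$$\frac{|A|}{|\Lambda|}\le\int_0^{1/|\Lambda|}|T_sA|\,ds\le|Q'|\cdot C|\Lambda|\eta^{1/5}.$$
Since $\mathbb P(A)=|A|/|Q|$, this proves (10). ∎

## V. Superfluid density

Impose a small mean phase gradient and let the phase relax. The second-order change of the Hartree energy defines the stiffness
$$\sigma=\inf_\chi\mathbb E\sum_{k=1}^dt_{0e_k}(\delta_{k1}+\chi_{e_k}-\chi_0)^2,\qquad \rho_s/\rho=\sigma/g . \tag{11}$$
Here $\chi$ ranges over square-integrable stationary fields, or equivalently over bounded ones. Put
$$c=\sqrt{2\sigma/\kappa}.$$
Without disorder this is the familiar $\sqrt{2g}$.

**Theorem 1.** For all $\Delta$ and $g$, $\sigma>0$. At strong disorder,
$$\ln(1/\sigma)\sim2\ln(1/c)\sim r_c\,\ell\ln\Delta . \tag{12}$$

We first describe the barriers between the droplets. Fix $r<r_c$ and $0<\varepsilon<1/4$, and put $R=r\ell$. For $0\le\omega\le4K$ define
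$$O=\{i:\ w_i\le W^{1/3}\ \text{ or }\ |w_i-\omega|\le W^{1/3}\}.$$
By (6), this set has density $(1+o(1))\ell^{-d}$, uniformly in $\omega$. Its *clusters* are formed by joining sites at distance at most $R$.

**Lemma 4.** At strong disorder there is an event of probability at least $1-L_0^{-11d}$, depending only on $w$ in $\Lambda=\Lambda_{L_0}$, on which:

(i) $O\cap\Lambda$ has at most $\ell^{3/4}$ sites, and each of its clusters has at most $C\ln\ell$ sites.

(ii) For every $D\subset\Lambda\setminus O$, the matrix $M_D$ is invertible, and
$$\|M_D^{-1}(x,y)\|\le W^{-(1-\varepsilon)|x-y|}\qquad\text{for }|x-y|\ge R/4 .$$
Here $M$ may be built from $\phi$ or from $\phi^{\Lambda_{2L_0}}$.

*Proof.* The mean of $|O\cap\Lambda|$ is $O(\ell^{1/2})$. So (i) follows from the binomial tail bound and (P1).

Off $O$ we have $\phi_i\le2d\sqrt m/w_i\le1$. The diagonal block of $M$ at $i$ is therefore $w_i-\omega J+O(1)$, and its inverse has norm at most $2/|w_i-\omega|$. A Neumann series shows that $G_D=M_D^{-1}$ exists and that $\|G_D(x,x)\|\le4/|w_x-\omega|$.

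For $y\ne x$, iterate the identity
$$G_D(x,y)=G_D(x,x)\sum_{|x'-x|=1}G_{D\setminus\{x\}}(x',y).$$
This bounds $\|G_D(x,y)\|$ by
$$\Gamma_{xy}=\sum_\pi\prod_{i\in\pi}\frac4{|w_i-\omega|},$$
where $\pi$ runs over all self-avoiding paths from $x$ to $y$ in $\Lambda$.

Since $\mathbb E|w_i-\omega|^{-1/2}\le CW^{-1/2}$, we get $\mathbb E\,\Gamma_{xy}^{1/2}\le(CW^{-1/2})^{|x-y|}$. Thus $\Gamma_{xy}$ exceeds the bound in (ii) with probability at most $(CW^{-\varepsilon/2})^{|x-y|}$. Sum over $x$ and $y$. ∎

*Proof of Theorem 1.* The Schwarz inequality applied to $\mathbb E(1+\chi_{e_1}-\chi_0)=1$ gives $\sigma\ge1/\mathbb E\,t_{0e_1}^{-1}$. This is positive by Lemma 1.

*Upper bound.* Use Lemma 4 with $\omega=0$. Suppose $x\in\Lambda_{L_0/2}$ has no site of $O$ within distance $R/2-1$. Solving $H_0\phi=0$ in that ball gives
$$\phi_x\le CR^d\sqrt m\,W^{-(1-\varepsilon)(R/2-2)}\le\delta:=W^{-(1-2\varepsilon)R/2}.$$
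Call a site *high* if $\phi_x>\delta$. A connected set of high sites in $\Lambda_{L_0/2}$ must stay within $R/2$ of a single cluster of $O$. Its diameter is thus at most $CR\ln\ell\ll L_0$.

Now tile the lattice with blocks of side $\lfloor L_0/10\rfloor$. A component of high sites with diameter exceeding $2dL_0$ can meet only blocks about which the event of Lemma 4 fails. By the Peierls estimate, the component containing a given site has mean square diameter at most $CL_0^2$.

Choose $\chi$ so that $x_1+\chi_x$ equals the smallest first coordinate in the component of $x$, with $\chi_x=0$ if $x$ is not high. Bonds between high sites contribute nothing to (11). All other bonds have $t_{ij}\le K\delta^2$. Hence
$$\sigma\le CKL_0^2\,W^{-(1-2\varepsilon)r\ell}.$$

*Lower bound.* Now take $r>r_c$ and $R=r\ell$. The sites with $w\le-2d-1$ have density $(1+o(1))\ell^{-d}$, and $\phi\ge1$ on them. Call a bond *strong* if $t_{ij}\ge K^{-R}$. By (3), two such sites within distance $R$ are joined by a shortest lattice path of strong bonds.

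Couple these sites to a supercritical Poisson graph of slightly smaller range. For $z\in\mathbb Z^d$, let $x(z)$ be the cell of the closest point of an infinite cluster. Apply (P2) to nested cubes of sides $s,s+1,\dots$, in Poisson units. It shows that, except with probability $Ce^{-s/C}$, the sites $x(0)$ and $x(e_1)$ are joined by a self-avoiding strong path $\pi$ within distance $Cs\ell$ of the origin.

Put $\theta_x=x_1+\chi_x$ with $\chi$ bounded, and let $E_\chi$ be the expectation in (11). Stationarity and the Schwarz inequality give
$$1=\mathbb E[\theta_{x(e_1)}-\theta_{x(0)}]\le(K^RE_\chi)^{1/2}\sum_{\text{bonds }b}\mathbb P(b\in\pi)^{1/2}\le C\ell^d(K^RE_\chi)^{1/2}.$$
Thus $\sigma\ge K^{-r\ell}/(C\ell^{2d})$.

Let $r\to r_c$ in both bounds and $\varepsilon\to0$. The statement for $c$ follows because $\ln\kappa=O(\ln\Delta)$ by (4). ∎

## VI. Density of states

**Theorem 2.** For all $\Delta$ and $g$,
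$$\lim_{\omega\to0}\frac{N(\omega)}{\omega^d}=\frac{v_d}{(2\pi c)^d}. \tag{13}$$

The specific heat per site is $\int(\omega/2T)^2\sinh^{-2}(\omega/2T)\,dN(\omega)$. By (13) it is asymptotic to $d\,\Gamma(d+2)\zeta(d+1)v_d(T/2\pi c)^d$. In the plane this equals $3\zeta(3)T^2/(\pi c^2)$.

*Proof.* For $\Psi=(\phi\theta,\phi\xi)$,
$$\langle\Psi,M\Psi\rangle=\mathcal E(\theta)+\mathcal A(\xi)-2\omega\sum\phi^2\theta\xi,\qquad \mathcal A(\xi)=\mathcal E(\xi)+2\sum\phi^4\xi^2 .$$
By Schur complementation, the number of frequencies below $\omega$ is the number of negative directions of this form. It is also the number of negative directions of $\mathcal E-\omega^2\mathcal M$, where
$$\mathcal M(\theta)=\sup_\xi\Big[2\sum\phi^2\theta\xi-\mathcal A(\xi)\Big]\le\tfrac12\sum\theta^2 .$$

Divide the lattice into cubes of side $L$. Deleting the bonds between cubes lowers the first form; this is the Neumann condition. Requiring $\theta=\xi=0$ on their faces restricts it; this is the Dirichlet condition. Let $n_L^{\rm N}$ and $n_L^{\rm D}$ count the frequencies below $s/L$ in one cube. For $s$ outside a countable set,
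$$\mathbb En_L^{\rm D}\le L^dN(s/L)\le\mathbb En_L^{\rm N}. \tag{14}$$

Rescale the cube to unit size, and put $\mathcal E_L=L^{2-d}\mathcal E$ and $\mathcal M_L=L^{-d}\mathcal M$. The following four facts hold almost surely as $L\to\infty$.

*(a) Compactness.* Let $q=2d/(d+1)$ and $X_L=L^{-d}\sum t_{ij}^{-d}$. Hölder's inequality gives
$$\|L\nabla\theta\|_q^2\le X_L^{1/d}\mathcal E_L(\theta).$$
The averages $X_L$ converge by Lemma 1 and the ergodic theorem. Since $q>2d/(d+2)$, sequences with bounded norm and bounded $\mathcal E_L$ are precompact in $L^2$.

If $\theta$ has zero mean on each of $k^d$ nearly equal subcubes, the Sobolev-Poincaré inequality gives $\|\theta\|_2^2\le Ck^{-1}X_L^{1/d}\mathcal E_L(\theta)$. Choosing $k$ of order $1+s^2X_L^{1/d}$ yields $n_L^{\rm N}\le C(1+s^{2d}X_L)$. The counts are therefore uniformly integrable.

*(b) Lower bound on the energy.* If $\theta_L\to\theta$ in $L^2$, then $\liminf\mathcal E_L(\theta_L)\ge\sigma\int|\nabla\theta|^2$.

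To see this, minimize (11) for direction $a$ over the closure of the stationary gradients. The resulting current $j^a$ is stationary and divergence free. By cubic symmetry,
$$\mathbb Ej^a_b=\mathbb E\sum_kj^a_kj^b_k/t_{0e_k}=\sigma\delta_{ab}.$$
Take a smooth compactly supported vector field $p$, and put $I=\sum_ap_aj^a$. On each bond,
$$t\,(L\nabla\theta_L)^2\ge2IL\nabla\theta_L-I^2/t .$$
Sum by parts, using $\mathrm{div}\,j^a=0$. The ergodic theorem bounds the lower limit from below by $-2\sigma\int\theta\,\mathrm{div}\,p-\sigma\int|p|^2$. Now maximize over $p$.

*(c) Upper bound on the energy.* For smooth compactly supported $\theta$, put $\theta_L=\theta+L^{-1}\sum_a\chi^a\partial_a\theta$, where the $\chi^a$ are bounded near-minimizers of (11). Then $\theta_L\to\theta$. By the ergodic theorem, $\lim\mathcal E_L(\theta_L)$ is as close as we wish to $\sigma\int|\nabla\theta|^2$.

*(d) The mass.* If $\theta_L\to\theta$ in $L^2$, then $\mathcal M_L(\theta_L)\to\frac\kappa2\int\theta^2$, for either boundary condition.

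Since $\mathcal M_L\le\frac12\|\cdot\|_2^2$, it suffices to treat a fixed smooth compactly supported $\theta$. Lemma 1 gives $\sum\phi^2\theta\xi=\mathcal A(\tau,\theta\xi)$. Therefore
$$\sum\phi^2\theta\xi-\mathcal A(\tau\theta,\xi)=\sum_{\langle ij\rangle}t_{ij}(\theta_i-\theta_j)(\tau_i\xi_j-\tau_j\xi_i).$$
By (3) and $\sum\tau^2=O(L^d)$, the right side is $O(L^{d/2-1})\mathcal A(\xi)^{1/2}$. Taking the supremum over $\xi$ gives
$$\mathcal M(\theta)^{1/2}=\mathcal A(\tau\theta)^{1/2}+O(L^{d/2-1}).$$
Taking $\xi=\tau\theta$ gives $\mathcal A(\tau\theta)=\sum\phi^2\tau\theta^2+O(L^{d-1})$. The ergodic theorem and (4) prove the claim.

Now take orthonormal bases of subspaces on which $\mathcal E_L\le s^2\mathcal M_L$. By (a), (b) and (d), their limits span a space on which $\int|\nabla\theta|^2\le(s/c)^2\int\theta^2$. So $\limsup n_L^{\rm N}$ is at most the number of Neumann eigenvalues of the unit cube up to $(s/c)^2$. By (c) and (d), $\liminf n_L^{\rm D}$ is at least the number of Dirichlet eigenvalues strictly below $(s/c)^2$.

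Uniform integrability lets us insert these bounds in (14). As $s\to\infty$, both eigenvalue counts are asymptotic to $v_d(s/2\pi c)^d$. Since $N$ is monotone, (13) follows. ∎

## VII. Localization of the excitations

**Theorem 3.** Fix $g>0$ and $0<\epsilon<1$. There are $\gamma>0$ and $\Delta_0$ such that, for each $\Delta\ge\Delta_0$, the following hold almost surely. Every polynomially bounded solution of (8) with $c^{1-\epsilon}\le\omega\le4K$ satisfies
$$|\Psi(x)|\le C_\Psi e^{-\gamma|x|}.$$
The spectrum of $\Omega$ in $[c^{1-\epsilon},\infty)$ is pure point.

This covers all but a fraction $O(\Delta^{-1/2})$ of the modes. Indeed, for $\omega<1$ we have $M\ge w-1$, so $N(\omega)\le2(m+1)/W$.

By Theorem 1, we can choose $r<r_c$ and $\varepsilon>0$ so that the whole frequency window satisfies
$$\omega^2\ge W^{-(1-4\varepsilon)R},\qquad R=r\ell . \tag{15}$$

For a cube $\Lambda_L(x)$, let $G$ be the inverse of the restriction of $M$. Let $\tilde G$ be the same inverse with $\phi$ replaced by $\phi^{\Lambda_{2L}(x)}$. The matrices $\tilde G$ of two cubes are independent if their centers are more than $4L$ apart in the sup norm. Put $\beta=1-1/(4d)$, and call the cube

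- *accurate* if (7) holds for it;
- *nonresonant* if $\tilde G$ exists and $\|\tilde G\|_{\rm HS}<e^{L^\beta}$, in the Hilbert-Schmidt norm;
- *$a$-good* if it is nonresonant and $\|\tilde G(x,y)\|_{\rm HS}<e^{-aL}$ whenever $|y-x|_\infty=L$.

For $L\ge L_0$ we have $L^\beta\gg R\ln W$. So (9), (10) and (15), with $\eta=e^{-L^\beta/2}$, bound the probability of resonance by $\exp(-L^{1/(4d)})$. In an accurate nonresonant cube,
$$\|G\|\le2e^{L^\beta},\qquad\|G-\tilde G\|\le2e^{2L^\beta-\alpha L}. \tag{16}$$
If the cube is also $a$-good with $a\le\alpha/2$, every solution of (8) in it obeys
$$|\Psi(x)|\le CL^de^{-aL}\max_{|z-x|_\infty=L+1}|\Psi(z)| . \tag{17}$$

### A. The first scale

We claim that there is $a_0\in(0,\alpha/2]$, independent of $\Delta$, such that $\Lambda=\Lambda_{L_0}(x)$ is $a_0$-good with probability at least $1-L_0^{-10d}$, at each fixed $\omega$ in the window. In this subsection $M$ is built from $\phi^{\Lambda_{2L_0}(x)}$.

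Apply Lemma 3 with $\eta=W^{-\varepsilon R}$ to every set $D$ obtained from $\Lambda$ by deleting at most $\ell^{3/4}+2$ sites. There are at most $\exp(C\ell^{3/4}\ln\ell)$ such sets, and $\eta^{1/5}=\exp(-\varepsilon r\ell\ln W/5)$. So, except with probability $e^{-\ell}$, all of them satisfy
$$\|M_D^{-1}\|\le8KW^{(1-3\varepsilon)R}. \tag{18}$$
Assume this, nonresonance, and the event of Lemma 4.

Fix a boundary site $y$, and put $O'=(O\cap\Lambda)\cup\{x,y\}$. Each added site merges a bounded number of clusters. The clusters $O_b$ of $O'$ therefore have diameter at most $CR\ln\ell$.

Eliminate the sites of $\Lambda\setminus O'$, and call the resulting Schur complement $F$. Then $\tilde G(x,y)=F^{-1}(x,y)$. Write $F=F_0+F_1$, where $F_0$ keeps the entries within each cluster.

The block of $F_0$ on $O_b$ is exactly the Schur complement of $M_D$ for $D=(\Lambda\setminus O')\cup O_b$. Hence $F_0^{-1}$ obeys the bound (18). The entries of $F_1$ connect sites more than $R$ apart, and Lemma 4(ii) bounds them by $CW^{-(1-\varepsilon)(|i-j|-2)}$.

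Conjugate both operators with the weight $e^{2a_0|i-x|}$. Choose $a_0$ so small that this weight varies by at most a factor $W^{\varepsilon R}$ over any cluster. This choice is independent of $\Delta$, because $\ln\ell\le\ln W$. The conjugated operators satisfy
$$\|F_0^{-1}\|\le8KW^{(1-2\varepsilon)R},\qquad\|F_1\|\le W^3e^{2a_0R}\,W^{-(1-\varepsilon)R}.$$
The product of these bounds tends to zero. A Neumann series now gives
$$\|\tilde G(x,y)\|\le16KW^Re^{-2a_0L_0}.$$
Since $R\ln W=o(L_0)$, the claim follows.

### B. Larger scales

We adapt the induction of Ref. [17]. Let $L_{k+1}=\lceil L_k^{3/2}\rceil$ and $a_{k+1}=a_k-CL_k^{-1/(4d)}$. At strong disorder all $a_k\ge a_0/2$. Call the center of a cube of radius $L_k$ *bad* if the cube is not $a_k$-good. We show that the probability $p_k$ of this event satisfies
$$p_k\le L_k^{-10d}, \tag{19}$$
uniformly for $\omega$ in the window.

Write $L=L_k$ and $L'=L_{k+1}$, and measure distances in the sup norm. Suppose that all cubes of radii $L$, $4L$ and $L'$ centered in $\Lambda_{L'}(x)$ are accurate and nonresonant. Suppose also that any two bad centers there are within $4L$ of each other. By independence, these assumptions fail with probability at most
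$$CL'^{2d}p_k^2+CL'^de^{-L^{1/(4d)}}\le L'^{-10d}.$$

Let $u(z)=\|G(z,y)\|$, where $G$ belongs to $\Lambda_{L'}(x)$ and $y$ is on its boundary. Consider $z\in\Lambda_{L'-6L}(x)$.

If $z$ is good, (17) gives a step of length $L+1$ with the factor $q_k=CL^de^{-a_kL}$.

If $z$ is bad, first use the nonresonant cube $\Lambda_{4L}(z)$. This leads to a site at distance $4L+1$, which must be good, and we then apply (17). The combined step has length at most $5L+2$ and factor $CL^de^{(4L)^\beta}q_k\le1/2$.

Iterate from $x$ until the chain of sites leaves $\Lambda_{L'-6L}(x)$. If it never leaves, $u(x)=0$. Otherwise, since its first and last bad sites are within $4L$, it contains at least $(L'-16L)/(L+1)$ good steps. Thus
$$u(x)\le2e^{L'^\beta}q_k^{(L'-16L)/(L+1)}.$$
By (16), the large cube is $a_{k+1}$-good. This proves (19).

### C. All frequencies at once

The passage from fixed to variable frequency is in the spirit of Ref. [18]. Goodness is defined by at most $CL^{d-1}$ strict inequalities for rational functions of $\omega$, each of degree at most $CL^d$. The bad frequencies of a cube thus form at most $CL^{2d}$ closed intervals in the window.

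If two such sets meet, an endpoint of one lies in the other. For two independent cubes, condition on the first and apply (19) to the second at each endpoint, then exchange their roles. The cubes share a bad frequency with probability at most $CL_k^{2d}L_k^{-10d}$.

Fix $x_0$. By the Borel-Cantelli lemma, the following hold almost surely for all large $k$:

- All cubes of radius $L_k$ centered in $\Lambda_{20L_{k+1}}(x_0)$ are accurate.
- None of those centered outside $\Lambda_{4L_k}(x_0)$ shares a bad frequency with $\Lambda_{L_k}(x_0)$.

These statements then hold almost surely for every $x_0$.

Let $\Psi$ be a polynomially bounded solution with $\Psi(x_0)\ne0$. By (17), $x_0$ is bad at its frequency for all large $k$, so the surrounding centers are good. For $10L_k\le|z-x_0|_\infty\le10L_{k+1}$, apply (17) a total of $\lfloor|z-x_0|_\infty/(2L_k+2)\rfloor$ times, starting at $z$. This gives
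$$|\Psi(z)|\le e^{-a_0|z-x_0|_\infty/8}$$
for large $k$. The decay statement follows with $\gamma=a_0/(8d)$.

It remains to identify the spectral type. Let $P$ be the spectral resolution of $\Omega^2$, and define
$$\nu_{xy}=\langle H_+^{1/2}\delta_x,P(\cdot)H_+^{1/2}\delta_y\rangle,\qquad\nu=\sum_x(1+|x|)^{-2d}\nu_{xx}.$$
Since $H_+\ge2\phi^2$ is injective, $\nu$ and $P$ have the same null sets.

For $\nu$-almost every $\omega^2$, some column $f_x=d\nu_{xy}/d\nu$ is nonzero. It obeys $|f_x|\le(1+|x|)^d(1+|y|)^d$ and $H_+H_0f=\omega^2f$. Thus $(f,H_0f/\omega)$ solves (8), and it decays exponentially if $\omega$ is in the window. Then $H_+^{1/2}H_0f$ is a nonzero square-summable eigenvector of $\Omega^2$. In the window, $\nu$ is therefore carried by the countable set of eigenvalues. Theorem 3 is proved. ∎

### D. Below the threshold

The decay estimates change character at the frequency $c$, to logarithmic accuracy.

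**Proposition 4.** Fix $\epsilon>0$, and put $\omega=c^{1+\epsilon}$ and $L=\lfloor c^{-\epsilon/(25d)}\rfloor$. With probability tending to one at strong disorder, (8) has a unique solution in $\Lambda=\Lambda_L$ with exterior values $(\phi,0)$. This solution has $|f_0(x)|\ge1/2$ at some $x\in\Lambda_{L/2}$.

The boundary values are only $O(\Delta^{1/4})$, while $L$ is exponentially large in $\ell\ln\Delta$.

*Proof.* Put $\eta=L^{-20d}$. By Lemmas 2 and 3, with probability tending to one the cube is accurate and the version built from $\phi^{\Lambda_{2L}}$ has no frequency within $3\eta\omega$ of $\omega$. The bound (9) is polynomial in $L$, whereas (7) is exponentially small. So the true restricted problem has no frequency at distance less than $\eta\omega$ from $\omega$.

Write the solution as $(\phi,0)+\Phi$, with $\Phi$ supported in $\Lambda$. Then $M_\Lambda\Phi=(0,\omega\phi)$. Multiplying by $SJ$, with all operators restricted to $\Lambda$, gives
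$$(Y-\omega)S\Phi=\omega Y(0,H_+^{-1/2}\phi).$$
Now $\|H_+^{-1/2}\phi\|^2\le|\Lambda|/2$ and $\|(Y-\omega)^{-1}Y\|\le2/\eta$. If $\phi\theta$ is the first component of $\Phi$, then
$$\mathcal E(\theta)\le\|S\Phi\|^2\le2\omega^2|\Lambda|/\eta^2 .$$

Take $r>r_c$. As in Sec. V, with probability tending to one, some $x\in\Lambda_{L/2}$ with $\phi_x\ge1$ is joined to the exterior by strong bonds. The Schwarz inequality along this path, together with (12), gives
$$\theta_x^2\le|\Lambda|K^{r\ell}\mathcal E(\theta)\le c^{\,2(1+\epsilon)-2r/r_c-42\epsilon/25+o(1)}.$$
This tends to zero for $r$ close to $r_c$. Since $f_0(x)=\phi_x(1+\theta_x)$, the proposition follows. ∎

## VIII. Concluding remarks

Within Bogoliubov theory, bounded uniform disorder in $d\ge2$ produces neither a vanishing stiffness nor a constant density of states at zero frequency. It makes sound exponentially slow and localizes the excitations above that scale. In two dimensions, restoring the hopping $t$,
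$$\rho_s/\rho=\exp\!\big[-(r_c+o(1))(\Delta/Un)^{1/4}\ln(\Delta/t)\big].$$

At strong disorder $N(\omega)/\omega^2$ is at most one at $\omega=t=1$, but tends to the exponentially large value $1/(4\pi c^2)$ as $\omega\to0$. A sample that resolves only part of this rise will appear to violate Debye's law. This is a plausible origin of the linear term fitted in Ref. [1]. The same may be true of Ref. [6], although our proofs do not cover its Gaussian continuum model.

All the theorems concern the Hartree condensate and its Bogoliubov excitations. They do not exclude a Bose glass driven by quantum fluctuations at finite density. They also leave open the spectral type below $c^{1-\epsilon}$. The theory of phonon localization [22] predicts extended low-frequency modes in three dimensions and very large localization lengths in two, and Proposition 4 is consistent with both predictions.
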